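# The Shannon Transmission Capacity of Random Access Networks and the Need for SDMA

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transmission capacity of a Poisson ad hoc network is normally computed for Gaussian codes and receivers that treat interference as noise, so it is only a lower bound on what the network can carry. In this paper we optimize over all codes and all decoders in the standard model: random access, quasi-static Rayleigh fading, an outage constraint, and $B$ feedback bits from each receiver to its own transmitter. We show that an $N$-antenna receiver in a Poisson field with path loss exponent $\alpha$ can decode, on average, a total of at most $N(\alpha/2-1)$ nats per symbol. This gives the exact Shannon transmission capacity for single-antenna transmitters and for limited feedback beamforming. We then allow arbitrary nonlinear encoders with $M$ antennas and $K$ single-antenna users. With $G=\min\{M,B+1\}$, the capacity is of order $K^{1-2/\alpha}G^{2/\alpha}$ for all $K\le G$. Hence no single-user scheme scales faster than $G^{2/\alpha}$, whereas space division multiple access (SDMA) scales linearly in $G$.

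## I. Introduction

Transmission capacity [2] measures the density of successful transmissions that a decentralized network supports under an outage constraint. It is a standard tool for comparing physical layer designs. Kountouris and Andrews [1] used it to study zero-forcing SDMA with quantized channel feedback. They found that one stream per transmitter is best in most of the settings they considered, and advised against SDMA in interference-limited networks.

Such comparisons fix the code and the decoder. A receiver could also decode interference, and transmitters could use lattice codes, bursty signaling or nonlinear precoding. Interference can sometimes be aligned even without knowledge of the channel values [11]. Two questions therefore remain. What is the capacity of this network over all codes? Does it require SDMA? We answer the first exactly for single-antenna transmitters, and to within a constant factor for $K\le G$ users per transmitter. The answer to the second is yes when $G$ is large.

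### A. Related Work

When interference is treated as noise, transmission capacity grows as $M^{2/\alpha}$ with beamforming [3] and linearly with the number of receive antennas [4]. It can grow linearly in $M$ with SDMA and perfect channel knowledge [5]. Limited feedback is analyzed for particular precoders in [1], [6], [7].

Better decoders have been studied for Gaussian codes. Baccelli, El Gamal and Tse [8] treat joint decoding. Zhang and Haenggi [9] treat successive cancellation, and the constant $\alpha/2-1$ appears there as a bound on its aggregate throughput at low rates. Our achievability arguments are of these known kinds. The contribution lies in the converses.

Existing converses address other models. The aligned image sets bound [12] controls degrees of freedom for finitely many users. It assumes that the channel changes every symbol, and this assumption can matter [13]. The saturation results of [14], [15] concern receivers that do not know the fading. We know of no earlier upper bound on the transmission capacity of a Poisson network that holds for arbitrary codes.

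### B. Main Contributions

First, we bound the information available to a receiver in a Poisson field (Theorem 1). It is classical that thinning the field is equivalent to attenuating it [16]. We observe that this controls the entropy lost by thinning, for any code and any block length. The entropy power inequality of [17]–[19] then gives the sharp constant.

Second, we derive the exact Shannon transmission capacity for single-antenna transmitters and for beamforming, with any number of receive antennas and feedback bits (Theorem 2).

Finally, we bound the capacity of arbitrary multiuser encoders with limited feedback (Theorem 3). As in Sato's bound [20], we construct one receiver that can imitate all the users. It consists of three virtual arrays, and the channel of each is independent of the feedback.

## II. System Model and Preliminaries

The transmitters form a homogeneous Poisson point process of intensity $\lambda$ in $\mathbb R^2$. Each has $M$ antennas and $K\le M$ receivers at distance $d$. Each receiver has $N$ antennas; the model of [1] is $N=1$. Power decays with exponent $\alpha>2$, and we write $\delta=2/\alpha$. Logarithms are natural.

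All channel matrices have i.i.d. $\mathcal{CN}(0,1)$ entries, are mutually independent, and stay fixed over a block of $n$ symbols. By Slivnyak's theorem, the $k$-th receiver of a typical transmitter, placed at the origin, observes

$$
\mathbf Y=d^{-\alpha/2}\mathbf H_{0k}\mathbf X_0+\mathbf V,\qquad
\mathbf V=\sum_j |x_j|^{-\alpha/2}\mathbf H_j\mathbf X_j+\mathbf Z. \tag{1}
$$

Here $\mathbf X_j\in\mathbb C^{M\times n}$, the positions $x_j$ are Poisson with intensity $\lambda$, and $\mathbf Z$ has i.i.d. $\mathcal{CN}(0,1)$ entries.

### A. Finite Rate Feedback Model

Each transmitter has a random *key* $\theta$ with an arbitrary distribution. The key may select codebooks, powers and time slots. Random access means that the keys are i.i.d. and independent of the positions and channels.

Before the block, receiver $k$ reports to its own transmitter an index $F_k=Q_k(\mathbf H_{0k},\theta)$ that takes at most $2^B$ values. The maps $Q_k$ are arbitrary. We write $F=(F_1,\dots,F_K)$.

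### B. Encoders and Decoders

Each transmitter has independent uniform messages $W_1,\dots,W_K$ of $nr$ nats each. It sends

$$
\mathbf X=f(W_1,\dots,W_K,F,\theta),\qquad \mathbb E\|\mathbf X\|_{\rm F}^2\le nP,
$$

where $f$ is arbitrary. A *beamforming scheme* has $K=1$ and $\mathbf X=\mathbf w\mathbf s$. Here $\mathbf w=\mathbf w(F,\theta)$ is a unit vector and $\mathbf s=\mathbf s(W_1,F,\theta)\in\mathbb C^{1\times n}$ is an arbitrary codeword. For $M=1$ every scheme is of this form.

A receiver knows its *state*: the positions, keys and feedback indices of all transmitters, and their channels to it. It uses maximum a posteriori (MAP) decoding.

### C. Performance Metrics

*Outage probability.* A receiver is in $\eta$-outage if its error probability, conditioned on its state, exceeds $\eta$. A pair $(\lambda,r)$ is *achievable* if there are schemes with $n\to\infty$ and numbers $\eta_n\to0$ for which the probability of $\eta_n$-outage, averaged over the $K$ receivers, is at most $\epsilon$. Throughout, $\epsilon\in(0,1)$ and $P>0$.

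*Shannon transmission capacity.* In nats per symbol per unit area,

$$
\mathcal C=\sup\{(1-\epsilon)\lambda Kr:\ (\lambda,r)\text{ is achievable}\}.
$$

This is the multi-stream transmission capacity of [1], weighted by the rate and optimized over the rate, the code and the decoder. We write $\mathcal C_{\rm BF}$ for the supremum over beamforming schemes.

### D. Poisson Fields

Fix a scheme. Let $\mathcal V_N(\lambda,\sigma^2)$ denote the joint law of the field $\mathbf V$ in (1) and its state, with $N$ receive antennas and noise variance $\sigma^2$.

**Lemma 1.** *Up to the corresponding relabeling of the state, the following hold.*

1. *The sum of independent fields $\mathcal V_N(\lambda,\sigma^2)$ and $\mathcal V_N(\lambda',\sigma'^2)$ is $\mathcal V_N(\lambda+\lambda',\sigma^2+\sigma'^2)$.*
2. *Multiplying $\mathcal V_N(\lambda,\sigma^2)$ by $b>0$ gives $\mathcal V_N(b^{2\delta}\lambda,b^2\sigma^2)$.*
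3. *The law is invariant under unitary maps of $\mathbb C^N$. Applying $\mathbf u^{\rm H}$, for a unit vector $\mathbf u$, gives $\mathcal V_1(\lambda,\sigma^2)$.*

*Consequently, multiplying the desired channel by $b\ge1$ cannot decrease the average mutual information or increase the outage probability.*

*Proof:* Part 1 is superposition. Part 2 follows from the dilation $x\mapsto b^{-\delta}x$, and part 3 from Gaussian invariance. For the last claim, the receiver divides its output by $b$. It then adds a locally generated independent field that restores the original intensity and noise variance. ∎

## III. Performance Analysis for Arbitrary Codes

### A. Information in a Poisson Field

Consider a receiver that observes a field $\mathbf V\sim\mathcal V_N(\lambda,\sigma^2)$, $\sigma^2>0$, and its state $S$. Let $I_j$ be the mutual information between $\mathbf X_j$ and $\mathbf V$ for the realized value of $S$.

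**Theorem 1.** *For every scheme and every block length:*

*(a) $\mathbb E\sum_j I_j\le nN\alpha/2$.*

*(b) Let $K=1$. Let $\mathcal D$ be the set of transmitters whose message can be decoded from $\mathbf V$ with error probability at most $\eta$, given $S$. For every integer $m\ge2$ for which the bracket on the left is positive,*

$$
r\,\mathbb E|\mathcal D|\left(1-m\eta-\frac{m\log 2}{nr}\right)\le N\left(\frac\alpha2-1\right)m\log\frac m{m-1}. \tag{2}
$$

*In particular, if $n\to\infty$ and $\eta\to0$ with $r$ fixed, then $\limsup r\,\mathbb E|\mathcal D|\le N(\alpha/2-1)$.*

*Proof:* See Appendix A.

The bounds do not depend on the density, the power or the number of transmit antennas. Part (a) has the following consequence for a single link.

**Lemma 2.** *Let a transmitter be received in an independent field $\mathcal V_N(\lambda,\sigma^2)$ through the channel $a\,d^{-\alpha/2}\mathbf A$. Suppose that $\mathbf A$ has i.i.d. $\mathcal{CN}(0,1)$ entries and is independent of the transmitter's key, feedback and messages. Then the average mutual information between its signal and the output is at most*

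$$
\frac{nN\alpha\,a^{2\delta}}{2\pi\lambda d^2}.
$$

*Proof:* Let $i(\rho)$ be the average mutual information for the channel $\rho^{-\alpha/2}\mathbf A$. By the Mecke formula [21] and Theorem 1(a), $\lambda\int_{\mathbb R^2}i(|x|)\,dx\le nN\alpha/2$. By Lemma 1, $i$ is nonincreasing, so $\lambda\pi\rho^2 i(\rho)\le nN\alpha/2$. Take $\rho=d\,a^{-\delta}$. ∎

### B. Exact Transmission Capacity

Let $\mathbf H$ be an $N\times M$ Rayleigh channel. A *design* consists of a random key, a $B$-bit quantizer of $\mathbf H$, a unit vector $\mathbf w$ and a threshold $\tau\in[0,\infty]$. The quantizer may depend on the key, and $\mathbf w$ and $\tau$ are functions of the key and the quantizer output. Define

$$
\Psi(\epsilon)=\inf\left\{\mathbb E[\tau^{-\delta}]:\ \mathbb P(\|\mathbf H\mathbf w\|^2\ge\tau)\ge1-\epsilon\right\}, \tag{3}
$$

where the infimum is over designs. This problem involves no code, block length or network.

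**Theorem 2.** *For all $M,N,B,P$ and $\epsilon$,*

$$
\mathcal C_{\rm BF}=\frac{N(\alpha/2-1)}{\pi d^2}\cdot\frac{(1-\epsilon)\,\Gamma(N)}{\Gamma(N+\delta)\,\Psi(\epsilon)}. \tag{4}
$$

*For $M=1$ this is the Shannon transmission capacity $\mathcal C$.*

*Proof:* See Appendix B.

The upper bound holds at every rate and density. It is approached by Gaussian codes, power control and successive cancellation as $\lambda\to\infty$ with $\lambda r$ fixed. Structured codes therefore cannot raise the capacity.

**Corollary 1.** *Let $M=1$.*

*(a) If $N=1$ and $B=0$, then with $t=\min\{\delta,-\log(1-\epsilon)\}$,*

$$
\mathcal C=\frac{(\alpha/2-1)\,t^{\delta}e^{-t}}{\pi d^2\,\Gamma(1+\delta)}. \tag{5}
$$

*(b) For every $B$ and $\epsilon$, $\ \mathcal C/N\to(\alpha/2-1)/(\pi d^2)$ as $N\to\infty$.*

*Proof:* (a) A fixed threshold $\tau$ has success probability $e^{-\tau}$ and cost $\tau^{-\delta}$. Randomization gives the lower convex envelope of this curve, including the point $(0,0)$. The curve is convex for $\tau<1+\delta$, and the ratio $\tau^{-\delta}e^\tau$ is smallest at $\tau=\delta$. Thus $\Psi(\epsilon)=(1-\epsilon)t^{-\delta}e^t$.

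(b) We have $\|\mathbf H\|^2/N\to1$ in probability, and $\tau\le\|\mathbf H\|^2$ on the success event. Hence $\liminf N^\delta\Psi\ge1-\epsilon$. A threshold slightly below $N$, used with probability slightly above $1-\epsilon$ and replaced by $\infty$ otherwise, gives the matching bound. Finally, $\Gamma(N+\delta)/\Gamma(N)\sim N^\delta$. ∎

**Remark 1.** For $\alpha=4$ and $\epsilon=0.1$, formula (5) gives $0.330/(\pi d^2)$. The noiseless single-stream formula of [1], optimized over the target SINR, gives $0.049/(\pi d^2)$. Part (b) shows that the linear scaling of [4] is optimal over all codes, and identifies the best constant.

## IV. Effect of Limited Feedback

We now take $N=1$, as in [1], and allow arbitrary encoders.

### A. Multi-stream Transmission Capacity

**Theorem 3.** *Let $N=1$, $1\le K\le M$ and $G=\min\{M,B+1\}$. There is a constant $c>0$, depending only on $\alpha$ and $\epsilon$, such that*

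$$
c\,\frac{\min\{K,G\}^{1-\delta}G^{\delta}}{d^2}\ \le\ \mathcal C\ \le\ 64\alpha\left(\frac4{1-\epsilon}\right)^{\delta}\frac{K^{1-\delta}G^{\delta}}{d^2}. \tag{6}
$$

*Proof:* See Appendix C.

The two sides agree up to a constant factor whenever $K\le G$. If $B\ge M-1$, this covers every $K\le M$. For $G<K\le M$ they differ in order by $(K/G)^{1-\delta}$, and we have not closed that gap.

### B. Optimal Number of Streams

With one user per transmitter, (6) gives $\mathcal C=\Theta(G^{2/\alpha}/d^2)$ over all encoders and decoders. With $K=G$ users it gives $\mathcal C=\Theta(G/d^2)$. SDMA therefore gains a factor $\Theta(G^{1-2/\alpha})$ that no single-user scheme can recover.

**Remark 2.** This does not conflict with the calculations in [1]. There the desired fading gain has unit mean, as it does for fully loaded zero-forcing. The scheme in Appendix C instead keeps an array gain of order $G$ and tolerates interference between streams. The constants in (6) are not optimized, so the theorem does not decide the best $K$ for a small array.

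### C. Feedback Rate Scaling

Suppose that $d^2\mathcal C$ grows linearly in $M$. The upper bound in (6) forces both $K=\Omega(M)$ and $B=\Omega(M)$. Conversely, one bit per antenna per user suffices. The linear feedback scaling found for zero-forcing in [1], [6] is thus necessary for every scheme in this network.

## V. Conclusions

We determined the Shannon transmission capacity of random access Poisson networks exactly for single-antenna transmitters and for beamforming. For general encoders with $K\le G$ users, we determined it to within a constant factor. Linear growth in the number of transmit antennas requires both SDMA and a feedback rate proportional to the number of antennas.

The converses use random access in an essential way. They do not cover schedules that depend on node positions, or alignment based on feedback of the interfering channels [10]. The exact constant for SDMA, the range $K>G$, and the exact capacity at a prescribed rate remain open.

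## Appendix

### A. Proof of Theorem 1

We use the following inequality. It was proved in one dimension in [17], and in the general form used here in [18], [19]. If $U_1,\dots,U_m$ are independent random vectors in $\mathbb R^\ell$ with densities and finite covariances, then

$$
(m-1)\,e^{2h(\sum_iU_i)/\ell}\ \ge\ \sum_{c=1}^m e^{2h(\sum_{i\ne c}U_i)/\ell}.
$$

Put $q=1-1/m$. For vectors in $\mathbb C^{nN}$, the arithmetic–geometric mean inequality gives

$$
h\Big(\sum_iU_i\Big)-\frac1m\sum_{c=1}^m h\Big(\sum_{i\ne c}U_i\Big)\ \ge\ nN\log\frac1q. \tag{7}
$$

*Finiteness.* Given the positions, the terms of $\mathbf V$ are independent with zero mean and summable variances, so the series converges almost surely. Given $S$, its total variance is at most

$$
nN\sigma^2+\sum_j|x_j|^{-\alpha}\|\mathbf H_j\|^2\,\mathbb E\big[\|\mathbf X_j\|_{\rm F}^2\,\big|\,S\big].
$$

The part with $|x_j|\le1$ has a finite moment of order $1/\alpha$, and the rest has finite mean. The Gaussian entropy bound therefore shows that

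$$
\varphi(\lambda,\sigma^2)=h(\mathbf V\mid S)
$$

is bounded above. It is bounded below by $h(\mathbf Z)$, and it is nondecreasing in $\sigma^2$. Lemma 1 with $b=q^{\alpha/4}$ gives

$$
\varphi(q\lambda,q^{\alpha/2}\sigma^2)=\varphi(\lambda,\sigma^2)-nN\frac\alpha2\log\frac1q. \tag{8}
$$

*Thinning.* Give each transmitter an independent uniform color in $\{1,\dots,m\}$, and add the colors to $S$. Split $\mathbf Z$ into $m$ independent parts of variance $\sigma^2/m$. Let $\mathbf U_c$ be the sum of the signals of color $c$ and the $c$-th noise part.

Given $S$, the $\mathbf U_c$ are independent and sum to $\mathbf V$. The field $\mathbf V_c=\mathbf V-\mathbf U_c$ has law $\mathcal V_N(q\lambda,q\sigma^2)$. Since $q\ge q^{\alpha/2}$, (8) yields

$$
h(\mathbf V\mid S)-h(\mathbf V_c\mid S)\ \le\ nN\frac\alpha2\log\frac1q. \tag{9}
$$

*Part (a).* The left side of (9) equals $I(\mathbf U_c;\mathbf V\mid S)$. By data processing and the independence of the transmitted signals, this is at least the expected sum of $I_j$ over transmitters of color $c$. That expectation is $m^{-1}\mathbb E\sum_jI_j$. Multiply by $m$ and let $m\to\infty$.

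*Part (b).* First restrict $\mathcal D$ to a bounded disk, so that $\mathbb E|\mathcal D|<\infty$. Fix the state. Let a prime indicate that the signals of the transmitters in $\mathcal D$ have been removed. These signals are functions of the messages $W_{\mathcal D}$, so Fano's inequality gives

$$
h(\mathbf V)=h(\mathbf V')+I(W_{\mathcal D};\mathbf V)\ \ge\ h(\mathbf V')+|\mathcal D|\,(nr-\eta nr-\log2).
$$

Let $\mathcal D_c$ be the members of $\mathcal D$ whose color is not $c$. Then

$$
h(\mathbf V_c)=h(\mathbf V_c')+I(W_{\mathcal D_c};\mathbf V_c)\ \le\ h(\mathbf V_c')+|\mathcal D_c|\,nr.
$$

The average of $|\mathcal D_c|$ over $c$ is $q|\mathcal D|$. The vectors $\mathbf U_c'$ are independent, have finite covariances, and have densities because each contains Gaussian noise. Applying (7) to them gives

$$
h(\mathbf V)-\frac1m\sum_c h(\mathbf V_c)\ \ge\ |\mathcal D|\left(\frac{nr}m-\eta nr-\log2\right)+nN\log\frac1q .
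$$

Average over the state and compare with (9). This proves (2) for the restricted set, and monotone convergence removes the restriction. For the last statement, let $n\to\infty$ and then $m\to\infty$. ∎

### B. Proof of Theorem 2

Write $\kappa=\Gamma(N+\delta)/\Gamma(N)$. If $\mathbf H_j$ is independent of the unit vector $\mathbf w$, then $\|\mathbf H_j\mathbf w\|^2$ has the $\mathrm{Gamma}(N,1)$ law and $\mathbb E\|\mathbf H_j\mathbf w\|^{2\delta}=\kappa$.

*Converse.* Take a beamforming scheme of length $n$ whose $\eta_n$-outage probability is at most $\epsilon$. Suppose that a transmitter with key $\theta$ and feedback $F$ is received as $d^{-\alpha/2}\mathbf b\,\mathbf s+\mathbf V$, for a fixed vector $\mathbf b\in\mathbb C^N$.

Consider the probability, over the state of the field, that its message is decoded with conditional error at most $\eta_n$. By Lemma 1 this probability has the form $p(\|\mathbf b\|^2;\theta,F)$ and is nondecreasing in the first argument. Append an independent uniform variable $\xi\in(0,1)$ to the key, and set

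$$
\tau=\inf\{t>0:\ p(t;\theta,F)\ge\xi\}.
$$

Then for every $t>0$,

$$
\mathbb P(\tau<t\mid\theta,F)\le p(t;\theta,F)\le\mathbb P(\tau\le t\mid\theta,F).
$$

The outage constraint gives $\mathbb P(\|\mathbf H_{01}\mathbf w\|^2\ge\tau)\ge1-\epsilon$. We have thus obtained a feasible design in (3), so $\mathbb E\tau^{-\delta}\ge\Psi(\epsilon)$.

Now consider the receiver of Theorem 1. Its channels are independent of the keys and feedback of the transmitters it hears. By the Mecke formula,

$$
\begin{aligned}
\mathbb E|\mathcal D|
&=\lambda\int_{\mathbb R^2}\mathbb E\,p\big(\|\mathbf H_j\mathbf w\|^2(d/|x|)^\alpha;\theta,F\big)\,dx\\
&\ge\lambda\pi d^2\,\mathbb E\big[(\|\mathbf H_j\mathbf w\|^2/\tau)^{\delta}\big]
\ \ge\ \lambda\pi d^2\kappa\,\Psi(\epsilon).
\end{aligned}
$$

Theorem 1(b) gives $\lambda r\,\pi d^2\kappa\,\Psi(\epsilon)\le N(\alpha/2-1)$, which is the upper bound in (4).

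*Achievability.* The function $\Psi$ is finite on $(0,1)$. It is convex because the key can mix two designs, and hence it is continuous. It is positive because $\tau\le\|\mathbf H\|^2$ on the success event.

We may therefore choose a design with success probability strictly above $1-\epsilon$ and with $\mathbb E\tau^{-\delta}$ arbitrarily close to $\Psi(\epsilon)$. We may also assume $\tau\ge\tau_0>0$. Indeed, raising $\tau$ to $\max\{\tau,\tau_0\}$ does not increase the cost. It lowers the success probability by at most $2^B\,\mathbb P(\mathrm{Gamma}(N,1)<\tau_0)$, which is small for small $\tau_0$.

Each transmitter beamforms along $\mathbf w$ with power $P\tau_0/\tau$. It uses an independent Gaussian codebook, included in its key. On the success event of the design, the desired signal arrives with power at least $\gamma_*=P\tau_0d^{-\alpha}$.

Put $\nu=\lambda\pi d^2\kappa\,\mathbb E\tau^{-\delta}$. By the mapping theorem [21], the received interference powers in decreasing order are

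$$
\gamma_i=\gamma_*(\nu/T_i)^{\alpha/2},
$$

where the $T_i$ are the arrival times of a unit-rate Poisson process. The corresponding directions $\mathbf u_i\in\mathbb C^N$ are i.i.d. uniform unit vectors, independent of the $T_i$. Define

$$
L_i=\Big\|\sum_{j>i}(T_i/T_j)^{\alpha/2}\,\mathbf u_j\mathbf u_j^{\rm H}\Big\| .
$$

Almost surely $T_j/j\to1$ and $j^{-1}\sum_{l\le j}\mathbf u_l\mathbf u_l^{\rm H}\to\mathbf I/N$. Summation by parts then gives $L_i/i\to1/[N(\alpha/2-1)]$. Each $L_i$ is finite, so $\max_{l\le i}L_l/i$ has the same limit.

The receiver decodes and cancels signals in decreasing order of power, using matched filtering, until it reaches its own. Let $J$ be the number of interferers with power at least $\gamma_*$. Then $J/\nu\to1$ in probability as $\nu\to\infty$.

On the success event, the inverse SINR at every stage is at most

$$
\max_{i\le J+1}L_i+1+1/\gamma_* .
$$

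At an interferer's stage, the term $1$ accounts for the desired signal. At the final stage, it accounts for the strongest remaining interferer. Hence all these SINRs are at least $(1-o(1))N(\alpha/2-1)/\nu$ with probability tending to one.

Fix $r\nu<N(\alpha/2-1)$ and take $\nu$ large. With probability greater than $1-\epsilon$, every stage then satisfies $r<\log(1+\mathrm{SINR})$. On this event there are finitely many stages, and the interference is Gaussian after averaging over codebooks. The average error probability therefore tends to zero as $n\to\infty$. Markov's inequality supplies $\eta_n\to0$ for which the outage probability is eventually at most $\epsilon$. This proves (4). ∎

### C. Proof of Theorem 3

*Converse.* Put $p=1-\epsilon$, and take a scheme of length $n$ with $\eta_n$-outage probability at most $\epsilon$. Write $\mathbf h_k\in\mathbb C^{1\times M}$ for the direct channel of user $k$.

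*Step 1: separating the feedback from the channel.* We use Talagrand's inequality [22]. For any law $\mu$ on $\mathbb C^M$, there is a coupling of $\mathbf h\sim\mu$ and $\mathbf g\sim\mathcal{CN}(0,\mathbf I)$ with

$$
\mathbb E\|\mathbf h-\mathbf g\|^2\le D\big(\mu\,\|\,\mathcal{CN}(0,\mathbf I)\big).
$$

The law of $\mathbf h_k$ given $(\theta,F)$ has average divergence $H(F_k\mid\theta)\le B\log2$ from the Gaussian law.

Draw one Gaussian row $\mathbf g$ independently of $(\theta,F)$. Then draw each $\mathbf h_k$ given $(\theta,F,\mathbf g)$ according to this coupling. If $M\le B+1$, use the independent coupling instead, for which $\mathbb E\|\mathbf h_k-\mathbf g\|^2=2M$.

For each $k$, the triple $(\theta,F,\mathbf h_k)$ has its original law. This is all that the outage probability of user $k$ depends on. The vectors $\mathbf v_k=\mathbf h_k-\mathbf g$ satisfy $\mathbb E\|\mathbf v_k\|^2\le2G$, so

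$$
\mathbb P(\|\mathbf v_k\|^2>4G/p)\le p/2. \tag{10}
$$

*Step 2: three virtual arrays.* Choose an $M\times K$ matrix $\mathbf Q$ with orthonormal columns such that every $\mathbf v_k$ lies in the row space of $\mathbf Q^{\rm H}$. The matrix $\mathbf R=2\mathbf Q\mathbf Q^{\rm H}-\mathbf I$ is unitary.

Let $\mathbf A$ be a $16K\times M$ matrix with i.i.d. $\mathcal{CN}(0,1)$ entries, independent of everything so far. Put $a^2=4G/(pK)$. A virtual receiver observes

$$
\begin{aligned}
\mathbf Y_1&=d^{-\alpha/2}\,\mathbf g\mathbf X+\mathbf V_1,\\
\mathbf Y_2&=a\,d^{-\alpha/2}\,\mathbf A\mathbf X+\mathbf V_2,\\
\mathbf Y_3&=a\,d^{-\alpha/2}\,\mathbf A\mathbf R\mathbf X+\mathbf V_3 .
\end{aligned}
$$

The three fields are independent. Each has intensity $\lambda/3$ and noise variance $1/3$. The receiver knows all channels and field states, and we denote this knowledge by $S$.

Each of $\mathbf g$, $\mathbf A$ and $\mathbf A\mathbf R$ is, taken alone, a standard Gaussian matrix independent of $(\theta,F)$ and the messages. Lemma 2 therefore applies to each array. The three outputs are independent given $(\mathbf X,S)$, and the messages are independent given $S$. Hence

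$$
\begin{aligned}
\sum_{k=1}^KI(W_k;\mathbf Y_1,\mathbf Y_2,\mathbf Y_3\mid S)
&\le\sum_{l=1}^3I(\mathbf X;\mathbf Y_l\mid S)\\
&\le\frac{3n\alpha}{2\pi\lambda d^2}\big(1+32Ka^{2\delta}\big).
\end{aligned}\tag{11}
$$

*Step 3: imitating the users.* The matrix $\mathbf A\mathbf Q$ is a $16K\times K$ standard Gaussian matrix, independent of $(\theta,F,\mathbf g,\mathbf h_1,\dots,\mathbf h_K)$.

A real $s\times t$ standard Gaussian matrix has smallest singular value at least $\sqrt s-\sqrt t-z$ with probability at least $1-e^{-z^2/2}$ [23]. Apply this to the real-linear map $\mathbf x\mapsto\sqrt2\,\mathrm{Re}(\mathbf A\mathbf Q\mathbf x)$, with $s=16K$, $t=2K$ and $z=1.5\sqrt K$. It follows that the event

$$
\mathcal E=\{\sigma_{\min}(\mathbf A\mathbf Q)\ge\sqrt K/2\}
$$

has probability at least $1/2$.

Suppose that $\mathcal E$ holds and $\|\mathbf v_k\|^2\le4G/p$. Since

$$
a(\mathbf A+\mathbf A\mathbf R)=2a(\mathbf A\mathbf Q)\mathbf Q^{\rm H},
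$$

there is a vector $\mathbf u_k$ with

$$
a\,\mathbf u_k^{\rm H}(\mathbf A+\mathbf A\mathbf R)=\mathbf v_k,\qquad
\|\mathbf u_k\|\le\frac{\|\mathbf v_k\|}{a\sqrt K}\le1 .
$$

The signal part of $\mathbf Y_1+\mathbf u_k^{\rm H}(\mathbf Y_2+\mathbf Y_3)$ is then exactly $d^{-\alpha/2}\mathbf h_k\mathbf X$.

The vector $\mathbf u_k$ is independent of the fields. By Lemma 1, the remaining part is a single-antenna field with intensity $\lambda(1+2\|\mathbf u_k\|^{2\delta})/3\le\lambda$ and noise variance at most $1$. The virtual receiver adds a locally generated field to bring it to $\mathcal V_1(\lambda,1)$. We include the states of these added fields in $S$, which does not change (11).

Conditioned on $(\theta,F,\mathbf h_k)$ and on the other variables that determine $\mathbf u_k$, the result has the same law as the output and state of user $k$.

*Step 4: conclusion.* Averaged over $k$, the probability that user $k$ is not in outage is at least $p$. By (10) and the independence of $\mathcal E$, the imitation is possible and not in outage with average probability at least $p/4$. In every such state, Fano's inequality gives at least $(1-\eta_n)nr-\log2$ nats about $W_k$.

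The left side of (11) is therefore at least

$$
\frac{pK}4\big((1-\eta_n)nr-\log2\big).
$$

Letting $n\to\infty$ gives

$$
p\lambda Kr\ \le\ \frac{6\alpha}{\pi d^2}\Big(1+32K^{1-\delta}(4G/p)^\delta\Big)
\ \le\ \frac{64\alpha}{d^2}\,(4/p)^\delta K^{1-\delta}G^\delta .
$$

*Achievability.* Below, $c_1,c_2,c_3$ are positive constants that depend only on $\alpha$ and $\epsilon$.

We may assume $Pd^{-\alpha}\ge1$. Indeed, let each key choose one of $L$ time slots uniformly. If $(\lambda,r)$ is achievable at power $LP$, then $(L\lambda,r/L)$ is achievable at power $P$.

First let $K\le G$. If $B\ge1$, put $G'=\min\{M,B\}\ge G/2$. Each user reports the signs of the real parts of its first $G'$ channel coefficients. Its beam $\mathbf w_k$ is this sign vector divided by $\sqrt{G'}$, padded with zeros. If $B=0$, then $K=G=1$ and the transmitter uses one antenna. Each stream carries a Gaussian codeword of power $P/K$, and all interference is treated as noise.

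Each of the following bounds fails with probability at most $\epsilon/4$.

1. The desired gain satisfies $|\mathbf h_k\mathbf w_k|^2\ge c_1G$. For $B\ge1$, Markov's inequality shows that at least half of the $G'$ real parts exceed a small constant in magnitude, with the required probability. For $B=0$ the bound is immediate.

2. The interference from the other streams of the same transmitter is at most $4Pd^{-\alpha}/\epsilon$. This follows from Markov's inequality, since $\mathbf w_l$ is independent of $\mathbf h_k$ for $l\ne k$.

3. The interference from the other transmitters is at most $c_2P\lambda^{\alpha/2}$. With probability at least $1-\epsilon/8$, no transmitter lies within distance $\rho=(\epsilon/(8\pi\lambda))^{1/2}$. The mean interference from beyond $\rho$ is $2\pi\lambda P\rho^{2-\alpha}/(\alpha-2)$, and Markov's inequality applies to it.

Choose $\lambda=d^{-2}(G/K)^\delta$. With probability at least $1-3\epsilon/4$,

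$$
\mathrm{SINR}\ \ge\ \frac{c_1G/K}{4/\epsilon+c_2G/K+1}\ \ge\ c_3 .
$$

As in Appendix B, every $r<\log(1+c_3)$ is then achievable. Since $\lambda K=K^{1-\delta}G^\delta/d^2$, this gives the lower bound in (6).

If $K>G$, divide the users into $\lceil K/G\rceil$ groups of at most $G$. Serve the groups in separate time slots, with power $P/G$ per stream and $\lambda=d^{-2}$. The same SINR bound holds, and $K/\lceil K/G\rceil\ge G/2$. ∎
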